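\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}

\begin{document}
\title{Cellular Quantum Computation with One Type of Cell and One Pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a globally driven cellular quantum computer needs only one type of two-state cell and one pulse. The cells are joined by equal Ising bonds, start in the same state, and all receive the same $\pi/4$ rotation at regular intervals. The algorithm is stored in the choice of which cells are present. Any nearest-neighbor circuit of Hadamard and controlled-$S$ gates, of width $n$ and depth $D$, runs exactly on $O(nD)$ cells in $16D+8$ pulses, and a fresh input can enter every four pulses. The network is two-dimensional, with at most 16 bonds per cell. Uniform kicked Ising dynamics on such graphs is therefore BQP-complete. With a longer fixed cycle of pulses, one cell type also suffices on a nearest-neighbor square lattice with vacancies.
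\end{abstract}

\maketitle

A computer whose units all respond to a common drive does not need a control line for every qubit \cite{Lloyd}. Benjamin and Johnson \cite{BJ} proposed to store the algorithm of such a machine in its layout. Their two-state cells cannot tell one neighbor from another, their drive is periodic and independent of the algorithm, and many inputs pass through the network at once. Their quantum network uses at least three spectrally distinct cell types and a cycle of 24 conditional updates, and they note that shorter cycles may exist.

Later schemes have reduced some of these resources at the expense of others. Chains with two types \cite{Benjamin} or one type \cite{RaussChain,FT} are universal if the program is moved into the pulse sequence. Autonomous quantum cellular automata repeat a fixed rule, but read their program from the initial state \cite{RaussQCA,SFW}. Cesa and Pichler \cite{CP} imprint a circuit in the positions of $O(n^2D)$ atoms of two species, driven by $O(nD)$ pulses, and there are related superconducting designs \cite{Menta}. Werner \cite{Werner} needs only one global field, together with site-dependent static fields, a circuit-dependent schedule and a large polynomial overhead. The spin pipeline of Ref.~\cite{Pipeline} uses shuttling and individually tuned gates. Multi-particle quantum walk \cite{CGW} stores the program in an unweighted graph and needs no drive, but it is approximate, starts from shaped wave packets and has polynomial overhead.

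Here we reduce both the number of cell types and the number of pulses per cycle to one. The pulse is not frequency selective, all bonds are equal, and the initial state is a uniform product state. The computation is exact, costs a constant number of cells per circuit location and a constant time per layer, and is fully pipe-lined. We know of no earlier scheme with this combination of properties. The price is that a cell may have 16 neighbors and that bonds cross. A second construction removes this price by lengthening the cycle.

We begin with the model. A network is a graph whose vertices $v$ are two-state cells with Pauli operators $\sigma^x_v,\sigma^z_v$. Free evolution under the bonds gives
\[
E(\theta)=\exp\Big(-i\theta\sum_{\langle vw\rangle}\sigma^z_v\sigma^z_w\Big),
\]
so a cell feels only the net field of its neighbors. A {\em pulse} is an instantaneous rotation, identical on every cell. Our only update is
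\begin{equation}
F=R\,E(\pi/4),\qquad R=\exp\Big(-\frac{i\pi}{8}\sum_v\sigma^x_v\Big). \label{F}
\end{equation}
This is the uniform kicked Ising model \cite{Prosen}. We write $\simeq$ for equality up to a global phase.

Let $U$ be a circuit of depth $D$ on a line of $n$ qubits. Its gates are the Hadamard $H$, the phase gate $S={\rm diag}(1,i)$, and ${\rm CS}={\rm diag}(1,1,1,i)$ on adjacent qubits. This set is universal \cite{Kitaev} and generates the Toffoli gate exactly \cite{Barenco}. Take $n$ even, adding an idle qubit if necessary, and put $L=8D+4$. Our main result is that {\em there is a network of at most $11n(L+1)$ cells, each with at most 16 neighbors, that has the following properties.}

(a) {\em Start every cell in the $\sigma^x=+1$ state $|+\rangle$ and apply $F^{2L}$. Measuring $\sigma^x$ on $n$ output cells then gives exactly the statistics of a computational-basis measurement of $U|0\cdots0\rangle$.}

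(b) {\em Suppose that at the input edge we can measure $\sigma^x$ on $n$ cells and apply $\sigma^x$ to $n$ others. Then an arbitrary $n$-bit string $x$ can be loaded every four updates, indefinitely. The output read $2L$ updates later samples $U|x\rangle$, independently of the other samples.}

(c) {\em The cells are grouped at the points of an $n\times(L+1)$ grid, and bonds join only equal, adjacent or diagonally adjacent points. The network is obtained by deleting cells from a host graph that depends only on $n$ and $D$.}

The difficulty is that $R$ is a non-Clifford gate which strikes every cell at every step, so the network has no quiescent background through which signals could travel. We overcome this in three stages. We first show that a uniform network can imitate a non-uniform circuit, then specify the network, and finally solve its dynamics.

For the first stage, imagine a register of {\em virtual} qubits with Pauli operators $X,Z$. Divide the cells into two families $A$ and $B$. Label each $a\in A$ with a product $P_a$ of $Z$'s, and each $b\in B$ with a product $Q_b$ of $X$'s. Several cells may share a label. {\em Join two cells exactly when their labels anticommute.} Such `frustration graphs' are a familiar tool for spin models \cite{frustration}. The labels are only bookkeeping, since the cells themselves are identical.

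Assume that every cell has an even number $d_v$ of neighbors and that the $P_a$ generate every $Z$ of the register. Put $\epsilon_v=(-1)^{d_v/2}$. We claim that {\em each pair of updates acts on the virtual register, started in $|0\cdots0\rangle$, as}
\begin{equation}
W=\prod_{a\in A}e^{-i\pi P_a/8}\;\prod_{b\in B}e^{-i\pi\epsilon_bQ_b/8}. \label{W}
\end{equation}
{\em Measuring $\sigma^x_a$ between pairs measures $P_a$. Applying $\sigma^x_b$ in the middle of a pair applies $Q_b$ just before $W$.}

To prove this, write $E=E(\pi/4)$. Because the degrees are even, $E^2\simeq\prod_v(\sigma^z_v)^{d_v}=1$, and
\[
K_v\equiv E^\dagger\sigma^x_vE=\Big(\prod_{w\sim v}i\sigma^z_v\sigma^z_w\Big)\sigma^x_v=\epsilon_v\,\sigma^x_v\prod_{w\sim v}\sigma^z_w .
\]
The $K_v$ commute with one another. It follows that $F^2\simeq R\,(E^\dagger RE)$ and $F\sigma^x_bF\simeq F^2K_b$. Since all bonds run between $A$ and $B$, we can factorize
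\[
F^2\simeq\Big[\prod_{a}e^{-i\pi\sigma^x_a/8}\prod_{b}e^{-i\pi K_b/8}\Big]\Big[\prod_{b}e^{-i\pi\sigma^x_b/8}\prod_{a}e^{-i\pi K_a/8}\Big].
\]
The second bracket commutes with every $\sigma^x_a$ and every $K_b$, so it cancels from the probability of any record of outcomes. That probability is then the initial expectation value of a polynomial in the $\sigma^x_a$ and $K_b$, even when flips depend on earlier outcomes. It remains to show that such expectation values are unchanged by the substitution $\sigma^x_a\to P_a$, $K_b\to\epsilon_bQ_b$.

The two sets of operators square to one and have the same commutation relations. Any monomial can therefore be reordered, with the same sign in both systems, so that the operators of family $A$ stand on the right. There they leave the initial state unchanged. What remains is a product over some subset $\beta\subseteq B$. The expectation value of $\prod_{b\in\beta}K_b$ is $\prod_{b\in\beta}\epsilon_b$ if every $a$ has an even number of neighbors in $\beta$, and zero otherwise. In the first case $\prod_{b\in\beta}Q_b$ commutes with every $P_a$, hence with every $Z$, and is the identity. In the second case it is a non-trivial product of $X$'s, whose expectation value is zero. The two systems thus agree, which proves the claim.

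By Eq.~(\ref{W}), $k$ cells with a common label produce a rotation through $k\pi/4$. Multiplicity takes over the role of cell type, much as cluster size sets the Rabi frequency of a Rydberg superatom \cite{CP}.

We now specify the network. The virtual register has data qubits $(i,j)$ in rows $1\le i\le n$ and columns $1\le j\le L$. Rows $2k-1$ and $2k$ also share one clock qubit $c_j$ for each $0\le j\le L$. Suppressing the row index, define
\[
\zeta_j=Z_jZ_{j+1},\qquad \xi_j=X_jX_{j+1}\qquad(0\le j\le L),
\]
where factors in the non-existent columns $0$ and $L+1$ are omitted. The cells that do not depend on $U$ are as follows.
\begin{center}
\begin{tabular}{cll}
\hline
Family & Label & Number of cells\\
\hline
$A$ & $Z_j$ & 2 per row\\
$A$ & $\zeta_j$ & 1 per row for even $j$, 3 for odd $j$\\
$A$ & $\zeta_jZ_{c_j}$ & 1 per row\\
$B$ & $\xi_j$ & 2 per row\\
$B$ & $X_{c_j}$ & 4 per clock qubit\\
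\hline
\end{tabular}
\end{center}
The algorithm is written with further $B$ cells, which we call gate cells. A one-qubit gate at $(i,j)$ consists of two cells labeled $X_{ij}$. A two-qubit gate consists of three cells, labeled $X_{ij}$, $X_{i+1,j}$ and $X_{ij}X_{i+1,j}$. Each data qubit belongs to at most one gate.

Let us check the hypotheses of the first stage. The $A$ labels generate every $Z$. Four $\xi$ cells are adjacent to each $A$ cell. An $A$ cell also meets zero or two gate cells for each of its one or two data qubits, and zero or four clock cells. Its degree is therefore even and at most 12.

For the $B$ cells, note that two cells carry $\zeta_j$ (with or without a clock factor) when $j$ is even, and four when $j$ is odd. A cell labeled by a single data operator $X_j$, including $\xi_0$ and $\xi_L$, thus has degree $2+2+4=8$. A cell labeled $X_{ij}X_{i+1,j}$ has degree 16. For $1\le j\le L-1$, the label $\xi_j$ anticommutes with $Z_j$, $Z_{j+1}$, $\zeta_{j-1}$ and $\zeta_{j+1}$, giving degree 8 or 12. So $\epsilon_b=+1$ for all these cells. Clock cells have degree 2.

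The number of cells per row is at most
\[
2L+(3L+2)+2(L+1)+2(L+1)+2L=11L+6,
\]
where the terms count the $Z$, $\zeta$, $\xi$, clock and gate cells. Placing each cell at the grid point given by its indices yields (c). The host graph is the one that contains all three possible gate cells, $X_{ij}$ twice and $X_{ij}X_{i+1,j}$ once, at every point where they are defined.

The third stage is to evaluate $W$. For $1\le j\le L-1$ define the following gates on columns $j,j+1$ of a row:
\[
C_j=\begin{cases}1-2|11\rangle\langle11|, & j\ \text{even},\\ 1-2|00\rangle\langle00|, & j\ \text{odd},\end{cases}
\qquad \tilde C_j=(H\otimes H)\,C_j\,(H\otimes H).
\]
Let $C(t)$ and $\tilde C(t)$ be their products over all rows and all $j\equiv t\pmod 2$. Both are involutions.

Consider first the $B$ factor of $W$. Its four clock cells flip each clock qubit, whatever the sign of $\epsilon_b$. On the data we use
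\[
\tilde C_j\simeq\exp\Big(-\frac{i\pi}{4}\big[\xi_j-(-1)^j(X_j+X_{j+1})\big]\Big).
\]
In $\prod_j\tilde C_j$ the one-qubit terms cancel in the interior and leave $\xi_0+\xi_L$ at the ends. The $\xi$ cells therefore produce $\tilde C(0)\tilde C(1)$. The gate cells produce $G=\prod_jG_j$, where $G_j$ acts on column $j$ alone and is diagonal in the $X$ basis.

In the $t$-th application of $W$, the $A$ factor sees $Z_{c_j}=(-1)^t$. On each row it is
\[
\prod_{j=1}^{L}e^{-i\pi Z_j/4}\prod_{j\ {\rm even}}e^{-i\pi[1+(-1)^t]\zeta_j/8}\prod_{j\ {\rm odd}}e^{-i\pi[3+(-1)^t]\zeta_j/8}.
\]
For odd $t$ the even bonds drop out. Each odd bond, with its two sites, gives
\[
e^{-i\pi(Z_j+Z_{j+1}+\zeta_j)/4}\simeq1-2|00\rangle\langle00|=C_j .
\]
For even $t$ the same gate appears on each interior even bond, while the odd bonds contribute $Z_1Z_2\cdots Z_L$ up to a phase. These extra $Z$'s turn $1-2|00\rangle\langle00|$ into $-C_j$. The two end columns each receive $Ze^{-i\pi Z/2}\simeq1$. In both cases the $A$ factor is $C(t)$, up to a phase.

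The state $\psi_t$ of the data after $t$ pairs of updates consequently obeys
\[
\psi_t\simeq C(t)\,\tilde C(t)\,\tilde C(t-1)\,G\,\psi_{t-1}.
\]
Change variables to $\chi_t=\tilde C(t)\psi_t$. As $G$ commutes with every $\tilde C_j$,
\begin{equation}
\chi_t\simeq T_t\,G\,\chi_{t-1},\qquad T_t=\tilde C(t)\,C(t)\,\tilde C(t). \label{belt}
\end{equation}
For even $j$, the standard decomposition of a swap into three controlled-NOTs gives
\begin{equation}
C_j\tilde C_jC_j=\tilde C_jC_j\tilde C_j={\rm SWAP}\cdot(H\otimes H). \label{swap}
\end{equation}
Conjugating by $Y\otimes Y$ proves the same for odd $j$, because $YHY=-H$. So $T_t$ exchanges columns $j$ and $j+1$ for every $j\equiv t\pmod 2$, and applies $H$ to each qubit that it moves.

Equation~(\ref{belt}) describes a conveyor belt on which whole columns pass each other in opposite directions, as data and program do in Ref.~\cite{RaussQCA}. Here the returning columns carry no program. They are in general entangled with one another, but this is harmless, because no operation in Eq.~(\ref{belt}) entangles two different columns.

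When $t$ is even, $\tilde C(t)$ does not touch columns $1$ and $L$, so $\chi_t$ and $\psi_t$ agree there. In particular column 1 holds $|0\cdots0\rangle$ at $t=0$. At any later even time we can measure it, using one cell labeled $Z_{i1}$ in each row. We can then set it to $|x\rangle$ by flipping, where needed, a cell labeled $\xi_0=X_{i1}$. This leaves the column in a product state with the rest of the register.

A column loaded at even time $t_0$ receives $G_j$ at step $t_0+j$, and then moves to position $j+1$ if $j<L$. At the even time $t_0+L$ it is read out through cells labeled $Z_{iL}$. No other input or output operation touches it on the way. Writing ${\bf H}=H^{\otimes n}$, it has undergone
\begin{equation}
G_L{\bf H}G_{L-1}\cdots{\bf H}G_1={\bf H}\,\hat G_L\cdots\hat G_1, \label{prog}
\end{equation}
where $\hat G_j=G_j$ for odd $j$ and $\hat G_j={\bf H}G_j{\bf H}$ for even $j$.

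To program Eq.~(\ref{prog}), observe that a one-qubit gate gives $V=e^{-i\pi X/4}$ in an odd column and $e^{-i\pi Z/4}\simeq S$ in an even column. A two-qubit gate in an even column gives
\[
\Lambda=e^{-i\pi(Z+Z'+ZZ')/8}\simeq{\rm diag}(-i,1,1,1).
\]
Multiplying out the matrices shows that
\[
H=SVS,\qquad {\rm CS}\simeq(S\otimes S)\Lambda^3 .
\]
Hence any layer of $U$ fits into eight consecutive columns. Four last columns apply ${\bf H}$, which cancels the leading factor in Eq.~(\ref{prog}). With $L=8D+4$ the total is exactly $U$, up to a phase. Each step $t$ takes two updates, and loading is possible at every even $t$. This completes the proof of (a) and (b).

Three consequences follow directly. First, given a graph of degree at most 16, a cell $v$ and a number $t$ in unary, consider deciding whether $\langle\sigma^x_v\rangle$ is at least $1/3$ or at most $-1/3$ in the state $F^t|{+}\cdots{+}\rangle$. This promise problem is BQP-complete. It is hard by (a), and it is in BQP because $F$ is a quantum circuit. One pulse per cycle is also the minimum: with no pulses, the state of a cell depends only on the initial state of its immediate neighborhood.

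Second, the same networks work if the bonds shift only the energy of the state $|11\rangle$, so that $E(\pi/4)$ is replaced by a controlled-$Z$ on every bond. The first stage then holds with all $\epsilon_v=1$ and needs no condition on the degrees. A lone gate cell is then permitted, and in an even column it supplies the gate $e^{-i\pi Z/8}$ exactly.

Third, the pulse angle $\pi/4$ may be replaced by any $\phi=p\pi/q$ with $p,q$ coprime and $q$ divisible by 4. Since $p$ is invertible modulo $2q$, there is a positive integer $r$ with $r\phi\equiv\pi/4\pmod{2\pi}$. Replace every cell by $r$ cells with the same label. Degrees are multiplied by $r$, so only the irrelevant clock signs can change, and $W$ is the same up to a phase. Universality with bounded degree thus holds on a dense set of angles.

We turn now to the second construction. {\em There is a fixed finite cycle of pulses and delays, independent of $U$, $n$ and $D$, that runs $U$ exactly on $O(nD)$ identical cells of a square lattice with vacancies. Bonds join nearest neighbors only, no cell has more than three neighbors, and all cells start in $|0\rangle$. The computation takes $O(D)$ cycles, and a new input can be loaded at the edge in every cycle.} The proof combines spin echoes with mediated gates \cite{Dual}, and extends the idea that a homogeneous chain can be addressed through its ends \cite{RaussChain,FT}.

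Call a class of cells {\em addressable} if any chosen rotation can be applied to all its members, and to no other cell, by a sequence that does not depend on the network. The class $\Omega$ of all cells is addressable. Addressable classes are closed under complement. They are also closed under intersection, because every rotation is a group commutator of two rotations. To show that a class is addressable it suffices to produce $\sigma^z$ on its members: conjugation by pulses then gives a half-turn about any axis, and every rotation is a product of two half-turns.

Let $\partial{\cal X}$ be the class of cells with an odd number of neighbors in ${\cal X}$. If ${\cal X}$ is addressable, so is $\partial{\cal X}$. Indeed, let $\Pi_{\cal X}=\prod_{v\in{\cal X}}\sigma^x_v$. Up to a phase, the echo $E(\pi/4)\Pi_{\cal X}E(\pi/4)\Pi_{\cal X}$ applies $\sigma^z$ to those cells that have an odd number of neighbors on their own side of the cut between ${\cal X}$ and its complement. Call this class ${\cal E}$. For ${\cal X}=\Omega$ it is $\partial\Omega$. In general $\partial{\cal X}$ coincides with ${\cal E}$ inside ${\cal X}$, and with the symmetric difference of ${\cal E}$ and $\partial\Omega$ outside.

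We can also run the bonds between two disjoint addressable classes ${\cal X}$ and ${\cal Y}$ on their own. In the product
\begin{equation}
\prod_{s,s'\in\{0,1\}}\Pi_{\cal X}^{s}\Pi_{\cal Y}^{s'}\,E\big((-1)^{s+s'}\theta/4\big)\,\Pi_{\cal Y}^{s'}\Pi_{\cal X}^{s} \label{echo}
\end{equation}
these bonds accumulate the angle $\theta$ and all others cancel. Negative angles are available because $E(\theta+\pi)\simeq E(\theta)$.

The layout is as follows. Row $i$ is a horizontal line of cells at height $8i$. Its data cells $(i,2k+1)$ and $(i,2k+2)$ lie at horizontal positions $3k$ and $3k+1$, and consecutive pairs are separated by one relay cell. A straight vertical stub leaves each data cell, upward if $i+j$ is even and downward otherwise. The stub has two cells if there is no gate and three if there is one. For a two-qubit gate, two facing three-cell stubs are joined by filling the one site between them. Each end of a row also carries a horizontal two-cell stub. Parallel stubs in the same gap are three sites apart, so there are no unintended bonds.

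The cells of odd degree, ${\cal O}=\partial\Omega$, are the data cells and the free tips of stubs. Each data cell has exactly one neighbor in ${\cal O}$, and each tip has none. The data cells therefore form the addressable class ${\cal D}={\cal O}\cap\partial{\cal O}$. The first, second and third cells of the stubs form the classes
\[
{\cal S}_1=\partial{\cal D}\setminus{\cal D},\qquad {\cal S}_2=\partial{\cal S}_1\setminus{\cal D},\qquad {\cal S}_3=\partial{\cal S}_2\setminus{\cal S}_1 .
\]
The remaining class ${\cal M}$ consists of the relays and the joining cells. The data cells at the ends of rows form ${\cal D}\setminus\partial{\cal S}_1$. All these classes are addressable. Each of the next three operations starts and ends with every non-data cell in $|0\rangle$.

(i) Every data cell has two non-data neighbors. Free evolution followed by a $z$ rotation of ${\cal D}$ therefore gives a controlled-$Z$ on columns $j,j+1$ for all odd $j$.

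(ii) Let ${\cal X}$ be ${\cal D}$ or ${\cal S}_3$, so that each cell of ${\cal M}$ has zero or two neighbors in ${\cal X}$. Run the ${\cal X}$--${\cal M}$ bonds with $\theta=\pi/4$, between two Hadamards on ${\cal M}$. A cell with two such neighbors flips exactly when they are equal in the $\sigma^z$ basis. Rotating ${\cal M}$ about $z$ and undoing the previous steps applies $e^{-i\alpha\sigma^z\sigma^z}$ to those neighbors, for any $\alpha$. With ${\cal X}={\cal D}$, a further $z$ rotation of the interior data cells gives a controlled-$Z$ for all even $j$.

(iii) Each stub cell has exactly one neighbor in the preceding class of the chain ${\cal D},{\cal S}_1,{\cal S}_2,{\cal S}_3$. Equation~(\ref{echo}) and rotations of the target class therefore give controlled-NOTs from each class to the next, up to diagonal phases on the controls. Use them to copy the data values to ${\cal S}_3$. Apply $e^{-i\pi\sigma^z/4}$ to ${\cal S}_3\cap{\cal O}$ and $e^{-i\pi\sigma^z/8}$ to ${\cal S}_3\setminus{\cal O}$, then apply (ii) with ${\cal X}={\cal S}_3$ and $\alpha=\pi/8$. Undo the copying, which also cancels the diagonal phases. The result is $S$ at each one-qubit gate and $\Lambda$ at each two-qubit gate. Conjugation by Hadamards on ${\cal D}$ turns this into $G$.

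By Eq.~(\ref{swap}), three controlled-$Z$ layers from (i) or (ii), separated by Hadamards on ${\cal D}$, give $T_1$ or $T_2$. The cycle $T_2GT_1G$ thus realizes Eq.~(\ref{belt}) directly on the data cells, which are loaded and read in the $\sigma^z$ basis. The only new restriction is that rows $i$ and $i+1$ can be joined only in columns $j\equiv i\pmod2$. For odd $i$ these columns supply the Hadamard conjugate of CS, which we correct with Hadamards before and after. Sixteen columns per layer suffice, and the second result follows.

Both constructions support the pipe-lined search of Ref.~\cite{BJ}. Suppose that one of $N$ items is marked, and that a Grover iteration \cite{Grover} and the final test of a candidate each have depth at most $k$. A network containing $m\ll\sqrt N$ iterations and the test has latency $O(km)$. It then emits tested candidates at a constant rate, each correct with probability $\Theta(m^2/N)$. The expected time is $O(km+N/m^2)$, which is $O(k^{2/3}N^{1/3})$ for $m\approx(N/k)^{1/3}$. This exponent is due to Benjamin and Johnson, and it relies on hardware that grows with $N$, in accordance with the bound on parallel search \cite{Zalka}. What is new is that identical cells under a single pulse attain it.

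We close with some remarks on physical realization. The update (\ref{F}) belongs to the family of kicked Ising steps already run on superconducting processors \cite{Kim}, although on a different graph and from a different initial state. Our first network needs crossing couplers, and so suits lithographic circuits better than cells coupled by proximity. The second needs only nearest-neighbor geometry, but its cycle is long and we have not optimized it. Both results assume instantaneous pulses, exact couplings and no interaction outside the graph. We have not treated noise or the power-law tails considered in Ref.~\cite{BJ}. We also leave open whether a single pulse suffices on a planar nearest-neighbor lattice.

In summary, spatially programmed quantum computation requires neither several cell types nor a sequence of different updates. One repeated rotation of identical Ising-coupled cells runs any circuit over a universal gate set exactly, with constant overhead per circuit location and with full pipe-lining.

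\end{document}
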